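# Turán-type reverse Markov inequalities on arbitrary continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset\mathbb C$ be a continuum, and let $M_n(K)$ be the infimum of $\|P'\|_K/\|P\|_K$ over the polynomials of degree $n$ whose zeros lie in $K$. We determine the continua for which $M_n(K)\ge cn^\beta$ with some $c,\beta>0$. They are exactly those whose equilibrium measure $\omega$ satisfies
$$\omega\bigl(\{t:|t-z|<2\operatorname{dist}(z,K)\}\bigr)\ge c\,\operatorname{dist}(z,K)^\kappa$$
for some $c,\kappa>0$ and all $z$ near $K$ in the unbounded component of the complement. We also prove that every continuum satisfies
$$M_n(K)\ge \frac{c}{R(n^{-1/3})}$$
with an absolute constant $c>0$. Here $R(t)$ is the supremum of the distances to $K$ from the points at which the Green function lies in $(0,t]$. In particular $M_n(K)\to\infty$ for every continuum. The exponent $1/3$ is best possible. The inequality is proved in a form that allows $k$ unrestricted zeros.

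## 1. Introduction and Notation

We write $\|f\|_K$ for the maximum of $|f|$ on a compact set $K\subset\mathbb C$. Given integers $0\le k<n$, let $\mathcal F_{n,k}(K)$ consist of the complex polynomials $P\not\equiv0$ of degree at most $n$ with at least $n-k$ zeros in $K$. Put
$$M_{n,k}(K):=\inf_{P\in\mathcal F_{n,k}(K)}\frac{\|P'\|_K}{\|P\|_K},\qquad M_n(K):=M_{n,0}(K).$$

The study of these quantities goes back to Turán [T-39]. He showed that $M_n(K)=n/2$ for the closed unit disk, and that
$$M_n([-1,1])\ge \frac{\sqrt n}{6},$$
where $\sqrt n$ is the right order. Erőd [Er-39] treated ellipses and further convex domains, and asked to which domains Turán's method applies. See [R-07] for an account of his paper.

For convex sets the order is known. If $K$ is convex with diameter $D$ and minimal width $w$, then
$$M_n(K)\ge\frac{\sqrt n}{20D}\qquad\text{and}\qquad M_n(K)\ge 0.0003\,\frac{wn}{D^2}.$$
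These inequalities are due to Levenberg and Poletsky [LP-02] and to Révész [R-06], respectively. Komarov [K-25] proved that the larger of the two bounds is sharp up to an absolute factor. For $L^q$ versions on convex domains see Glazyrina and Révész [GR-18].

Komarov [K-19] showed that the order $\sqrt n$ on $[-1,1]$ persists when the zeros are only required to lie in the upper half of the unit disk. Erdélyi [E-19] then allowed $k$ unrestricted zeros and found the order $(n/(k+1))^{1/2}$ for polynomials that vanish somewhere on $[-1,1]$.

Much less is known without convexity. Turán's argument gives order $n$ for sets, such as circular arcs, that can be enclosed in a disk of a fixed radius through each of their boundary points. On the other hand, there are connected sets with $M_n(K)=o(\sqrt n)$. Both facts can be found in [LP-02]. The direct Markov inequality, by contrast, holds on every *continuum*, that is, every compact connected set with more than one point. Pommerenke [P-59] proved that
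$$\|P'\|_K\le\frac{e\,n^2}{2\operatorname{cap}K}\,\|P\|_K$$
for all polynomials of degree at most $n$.

In this paper we prove a reverse Markov inequality of the same generality, and we characterize the continua on which a reverse Markov inequality holds with a positive power of $n$.

For a continuum $K$, let $\Omega$ be the unbounded component of $\mathbb C\setminus K$. Let $\Psi$ map $\{|w|>1\}$ conformally onto $\Omega$ with $\Psi(\infty)=\infty$. The Green function is $g:=\log|\Psi^{-1}|$ in $\Omega$, and $g:=0$ elsewhere. We denote by $\omega$ the equilibrium measure of $K$, which is the harmonic measure of $\Omega$ at $\infty$. The open disk with center $z$ and radius $r$ is $\Delta(z,r)$. Finally,
$$d(z):=\operatorname{dist}(z,K),\qquad R(t):=\sup\{d(z):z\in\Omega,\ g(z)\le t\}.$$

## 2. New Results

Our main result is the following characterization. No smoothness, rectifiability or local connectedness is assumed.

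**Theorem 2.1.** *For a continuum $K$ the following are equivalent.*

*(a) There are $c>0$ and $\beta>0$ such that $M_n(K)\ge cn^\beta$ for all $n\ge1$.*

*(b) There are $c>0$ and $\kappa>0$ such that*
$$\omega\bigl(\Delta(z,2d(z))\bigr)\ge c\,d(z)^\kappa$$
*for all $z\in\Omega$ with $d(z)\le\operatorname{diam}K$.*

*More precisely, (b) implies (a) with $\beta=1/(9\kappa)$, and (a) implies (b) with $\kappa=4/\beta$.*

We do not claim that these relations between $\beta$ and $\kappa$ are optimal. In terms of the Green function we do obtain the optimal exponent of $n$.

**Theorem 2.2.** *There is an absolute constant $c>0$ such that*
$$M_{n,k}(K)\ge\frac{c}{(k+1)\,R\bigl((k+1)^{-2/3}n^{-1/3}\bigr)}$$
*for every continuum $K$ and all integers $0\le k<n$. In particular, $M_n(K)\ge c/R(n^{-1/3})$.*

**Corollary 2.3.** *For every continuum $K$ and every fixed $k$ we have $M_{n,k}(K)\to\infty$ as $n\to\infty$. If*
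$$R(t)\le Ct^\alpha,\qquad 0<t\le1,\tag{2.1}$$
*for some $0<\alpha\le1$, then there is a $c>0$ such that*
$$M_{n,k}(K)\ge c\,n^{\alpha/3}(k+1)^{2\alpha/3-1},\qquad 0\le k<n.$$

Condition (2.1) is the Łojasiewicz–Siciak inequality $g\ge c\,d^{1/\alpha}$ in $\Omega$ near $K$. It says that $\Psi$ is Hölder continuous of order $\alpha$ near the unit circle. It holds with some $\alpha>0$ whenever $\Omega\cup\{\infty\}$ is a John domain [P-92, Chapter 5]. This covers smooth arcs, closed Lipschitz Jordan domains and closed quasidisks, such as the von Koch snowflake.

For $[-1,1]$ we have $\alpha=1$, and Turán's theorem might suggest the exponent $\alpha/2$ in Corollary 2.3. In fact $\alpha/3$ cannot be improved.

**Theorem 2.4.** *Let $0<\alpha<1$ and $\beta>\alpha/3$. There is a continuum $K$ satisfying (2.1) for which*
$$\liminf_{n\to\infty}\,n^{-\beta}M_n(K)=0.$$
*Hence, in the case $k=0$ of Theorem 2.2, $n^{-1/3}$ cannot be replaced by $n^{-\theta}$ with $\theta>1/3$, even if $c$ may depend on $K$.*

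Three examples illustrate the hypotheses.

1. Remove the cusp $\{x+iy:x>0,\ |y|<x^2\}$ from the closed unit disk. For small $z=x>0$, the distance $d(z)$ is comparable to $x^2$, while Ahlfors' distortion estimate gives $\omega(\Delta(z,2d(z)))\le Ce^{-c/x}$. So this closed Jordan domain admits no reverse Markov inequality with a positive exponent.

2. The union of the arcs $y=\pm x^2$, $0\le x\le1$, has the same cusp and satisfies (2.1) for no $\alpha$. However, each of its points is the vertex of an infinite sector of fixed opening contained in $\Omega$. So it satisfies (b), and hence (a).

3. Connectedness is essential. On $\{0\}\cup\{x\in\mathbb R:1/2\le|x|\le1\}$, the polynomial $(1-z^2)^m$ has norm $1$ and an exponentially small derivative.

The proofs use several classical ideas. The first step in Lemma 3.2 is a form of Julia's lemma. Deriving polynomial inequalities from the Schwarz lemma, as in (3.13), is in the spirit of Dubinin [D-12]. Lemma 3.7 combines the Hörmander–Bombieri construction of entire functions with weighted Fekete points, for which see [ST-97].

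## 3. Lemmas

In Lemmas 3.1–3.7, $K$ is a continuum of diameter $1$, and $c,C$ are positive absolute constants whose values may change from one occurrence to the next. Put
$$\psi(\zeta):=\Psi(e^{-i\zeta}),\qquad \operatorname{Im}\zeta>0,$$
so that $g(\psi(\zeta))=\operatorname{Im}\zeta$. The variable $\zeta$ always lies in the upper half-plane. Let $G(x,r)$ be the maximum of $g$ on the closure of $\Delta(x,r)$. Let $g_\Omega(\cdot,b)$ be the Green function of $\Omega\cup\{\infty\}$ with pole $b$, extended by $0$.

The first lemma collects standard facts; see [GM-05] and [P-92].

**Lemma 3.1.** *(i) We have $R(t)\to0$ as $t\to0$. For $\operatorname{Im}\zeta\le10$,*
$$c\operatorname{Im}\zeta\,|\psi'(\zeta)|\le d(\psi(\zeta))\le2\operatorname{Im}\zeta\,|\psi'(\zeta)|.\tag{3.1}$$
*For $0<y\le1$ and $|\zeta|\le8y$,*
$$\left|\log\frac{d(\psi(\zeta))}{d(\psi(iy))}\right|\le C\log\frac{16y}{\operatorname{Im}\zeta}.\tag{3.2}$$

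*(ii) Let $x\in K$, $0<r\le2$ and $m\ge0$. If $u\le m$ is subharmonic in $\Delta(x,r)$ and $u\le0$ on $K\cap\Delta(x,r)$, then*
$$u(z)\le Cm\,(|z-x|/r)^{1/2},\qquad z\in\Delta(x,r).\tag{3.3}$$
*In particular, $g(z)\le Cd(z)^{1/2}$ when $d(z)\le1$.*

*(iii) For $x\in K$ and $0<r\le1$,*
$$\omega(\Delta(x,r))\le CG(x,2r),\qquad G(x,r)\le C\omega(\Delta(x,2r)).\tag{3.4}$$

*Proof.* The function $g$ has a positive minimum on $\{z\in\Omega:d(z)\ge\varepsilon\}$, so $R(t)\to0$. The inequalities (3.1) are Koebe's theorem and the Schwarz lemma. They give $|\nabla\log(d\circ\psi)|\le C/\operatorname{Im}\zeta$, and (3.2) follows by integration. Part (ii) is Beurling's estimate.

The first inequality in (3.4) follows from Jensen's formula. For the second, fix $z\in\Omega$ with $|z-x|\le r$, and consider the points of $\Omega$ on $\partial\Delta(x,3r/2)$. At these points $g_\Omega(\cdot,z)\le C$, because their hyperbolic distance from $z$ is at least $c$ by (3.1). At the same points, the harmonic measure of $K\cap\Delta(x,2r)$ is at least $c$ by Beurling's estimate. Compare the two functions outside the circle by the maximum principle, and evaluate at $\infty$. ∎

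The next lemma describes a polynomial near a boundary point at which it attains its norm. It is the source of the exponent $1/3$.

**Lemma 3.2.** *Let $P$ have degree $N\ge1$, at most $k$ zeros in $\Omega$, and $\|P\|_K=1$. After a real translation of $\zeta$, there are points arbitrarily close to $0$ at which $|P\circ\psi|>1$, and*
$$P(\psi(\zeta))=B(e^{i\zeta})\,e^{h(\zeta)}.$$
*Here $B$ is a Blaschke product of degree at most $k$, and $h$ is analytic with the following properties. If $S(y):=|h(iy)|$, $0<y\le1$ and $|\zeta|\le8y$, then*
$$cNy^3\le S(y)\le Ny,\tag{3.5}$$
$$|h(\zeta)|\le CS(y)\frac{y}{\operatorname{Im}\zeta},\qquad \operatorname{Re}h(\zeta)\le CS(y)\frac{\operatorname{Im}\zeta}{y},\tag{3.6}$$
$$\max_{j=1,2,3}\operatorname{Re}h(ye^{ij\pi/4})\ge cS(y).\tag{3.7}$$

*Proof.* By the maximum principle, every level curve $\{g=t\}$, $t>0$, contains a point with $|P|>1$. As $\psi$ is $2\pi$-periodic, we may assume after a translation that $|P(\psi(\zeta_j))|>1$ for a sequence $\zeta_j\to0$.

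Let the zeros of $B$ correspond to those of $P$ in $\Omega$, and define $h$ by the stated factorization. The harmonic function $N\operatorname{Im}\zeta-\operatorname{Re}h(\zeta)$ is periodic, is bounded as $\operatorname{Im}\zeta\to\infty$, and has nonnegative lower limits on $\mathbb R$. So it is nonnegative, and by Herglotz' theorem
$$\operatorname{Re}h(\zeta)=\operatorname{Im}\zeta\left(N-\int\frac{d\sigma(t)}{|\zeta-t|^2}\right)$$
with a $2\pi$-periodic measure $\sigma\ge0$ on $\mathbb R$.

Since $\operatorname{Re}h(\zeta_j)>0$, Fatou's lemma gives $\int t^{-2}d\sigma(t)\le N$. Add a point mass at $0$ to $t^{-2}d\sigma(t)$ to obtain a measure $\tau\ge0$ of total mass $N$. Then
$$\operatorname{Re}h(\zeta)=\operatorname{Im}\zeta\int\left(1-\frac{t^2}{|\zeta-t|^2}\right)d\tau(t)=\operatorname{Im}\int\frac{\zeta^2}{\zeta-t}\,d\tau(t).$$
After multiplying $B$ by a unimodular constant, we may therefore take
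$$h(\zeta)=-i\zeta^2\int\frac{d\tau(t)}{\zeta-t}.$$
This gives $S(y)\le Ny$. The last integral maps the upper half-plane into the lower one, so the Schwarz–Pick lemma gives the first inequality in (3.6).

We have $h(iy)=E-iF$, where
$$E:=y^3\int\frac{d\tau(t)}{t^2+y^2},\qquad F:=y^2\int\frac{t\,d\tau(t)}{t^2+y^2}.$$
By periodicity,
$$\tau(\{|t|>\pi\})\le C\sigma([-\pi,\pi])\le C\tau([-\pi,\pi]).$$
Hence $\tau([-\pi,\pi])\ge cN$ and $E\ge cNy^3$. This proves (3.5).

Finally, with $\xi:=\operatorname{Re}\zeta$,
$$\frac{\operatorname{Re}h(\zeta)}{\operatorname{Im}\zeta}=-\frac{2\xi F}{y^2}+\int J\,d\tau,\qquad J:=1-\frac{t^2}{|\zeta-t|^2}+\frac{2\xi t}{t^2+y^2}.$$
Let $|\zeta|\le8y$. Then $J\le9$ for all $t$, and $|J|\le Cy^2/t^2$ for $|t|\ge16y$. Thus $\int J\,d\tau\le CE/y$, which proves the second inequality in (3.6).

At the three points in (3.7) we have $|J|\le Cy^2/(t^2+y^2)$ for all $t$. The values of $\operatorname{Re}h$ there are $-F+O(E)$, $E$ and $F+O(E)$. Their maximum is at least $\max\{E,|F|-CE\}\ge cS(y)$. ∎

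We now bring in the derivative. Since $P'$ cannot be integrated along a general continuum, we integrate it along a level curve.

**Lemma 3.3.** *There is an absolute constant $A\ge10$ with the following property. In the setting of Lemma 3.2, let $M:=\|P'\|_K$ and $L:=k+1$, and suppose that $N\ge A^2L$. Then there is a $y$ with*
$$0<y\le\min\{1,A(L/N)^{1/3}\},\qquad S(y)=AL,$$
*such that, for $s:=y/(A^2L)$ and $I:=[-2y,2y]+is$,*
$$\max_{\zeta\in I}d(\psi(\zeta))\ge\frac{c}{LM}.\tag{3.8}$$
*If $k=0$, then also*
$$d(\psi(iy))\ge c/M,\qquad |P'(\psi(\zeta))|\le CM\quad\text{for }|\zeta|\le3y.\tag{3.9}$$

*Proof.* Until $A$ is fixed, $c$ and $C$ do not depend on it. For large $A$ the existence of $y$ follows from (3.5) and continuity. Put
$$S:=AL,\qquad f:=P\circ\psi,\qquad \Lambda:=\log^+\frac{1}{M\,d(\psi(iy))}.$$

*Step 1: a bound for $P'$ off $K$.* By (3.6), $|f|\le e^{CS}$ for $|\zeta|\le8y$. Cauchy's estimate and (3.1) give $|P'(\psi(\zeta))|\le Ce^{CS}/d(\psi(\zeta))$ for $|\zeta|\le4y$. By (3.2), the subharmonic function $\log(|P'\circ\psi|/M)$ is therefore at most
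$$C\bigl(S+\Lambda+\log(4/\sin\varphi)\bigr)\qquad\text{at }\zeta=4ye^{i\varphi}.$$
Its upper limits on $\mathbb R$ are at most $0$. Seen from a point with $|\zeta|\le3y$, harmonic measure in the half-disk of radius $4y$ is at most $C(\operatorname{Im}\zeta/y)\,d\varphi$ on the semicircle. Hence
$$\log\frac{|P'(\psi(\zeta))|}{M}\le C(S+\Lambda)\frac{\operatorname{Im}\zeta}{y},\qquad|\zeta|\le3y.\tag{3.10}$$

Let $\varepsilon:=LM\max_I(d\circ\psi)$. In proving (3.8) we may assume that $\varepsilon\le1$. Then (3.2) gives $e^\Lambda\le(AL)^C/\varepsilon$. For large $A$, the right-hand side of (3.10) is at most $1+\Lambda/(2L)$ on $I$. Using (3.1) and the boundedness of $L^{1/L}$, we obtain
$$\int_I|f'(\zeta)|\,|d\zeta|\le CA^2\varepsilon\,e^{\Lambda/(2L)}\le C(A)\sqrt\varepsilon.$$
So it suffices to show that this integral exceeds $1/4$ when $A$ is large. Suppose that it does not.

*Step 2: $|f|>1/2$ somewhere on $I$.* If not, consider
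$$q:=\log|f|+\frac{\operatorname{Im}\zeta}{s}\log2\qquad\text{in }\{|\zeta|<y,\ 0<\operatorname{Im}\zeta<s\}.$$
Its upper limits are at most $0$ on the two horizontal sides. By (3.6) they are at most $C/A+\log2\le1$ on the rest of the boundary. So $q$ is at most the harmonic measure of the semicircle in the half-disk of radius $y$, and $q\le C\operatorname{Im}\zeta/y$ near $0$. Since $y/s\ge A^2$, for large $A$ this gives $|f|<1$ near $0$, contrary to Lemma 3.2.

*Step 3: $h$ is close to a constant on $I$.* By Step 2 and our supposition, $f(I)$ lies in a closed disk of radius $1/4$ whose center has modulus between $1/2$ and $e$. So $\log|f|$ and the oscillation of $\arg f$ are bounded on $I$ by absolute constants.

Consider a factor $b(w)=(w-a)/(1-\bar aw)$ of $B$ on the circular arc $w=e^{i\zeta}$, $\zeta\in I$. It has no zero there, and its argument oscillates by at most $3\pi$. Moreover,
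$$0\le-\log|b(w)|\le\log\left(1+\frac{2s}{|w-a|}\right),$$
and the mean of the right-hand side over $I$ is at most $C$, because $s\le y$. Hence there is a real $\theta$ such that
$$\frac1y\int_I|h-i\theta|\,|d\zeta|\le CL.\tag{3.11}$$

*Step 4: the contradiction.* Put $X:=S+|\theta|$. Apply the Poisson inequality to $\log(|h-i\theta|/X)$ in the upper half-disk with diameter $I$, at the three points in (3.7). The semicircle contributes at most $C$ by (3.6). The segment $I$ has harmonic measure at least $c$, with density at most $C/y$. By (3.11) and Jensen's inequality it contributes at most $C-c\log(X/L)$. Thus
$$|h-i\theta|\le CX(L/X)^c$$
at the three points.

By (3.7), $S\le CX(L/X)^c$. Also $|\theta|\le S+|h(iy)-i\theta|$. Therefore $X\le CX(L/X)^c$, so $AL\le X\le CL$. This is impossible for a large absolute constant $A$, which we now fix. This proves (3.8).

If $k=0$, then (3.8) and (3.2) give the first part of (3.9). Hence $\Lambda\le C$, and (3.10) gives the second part. ∎

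For Theorem 2.1 we need to control $P$ on a whole disk that meets $K$. The following count makes this possible. It does not depend on the degree.

**Lemma 3.4.** *Let $P\in\mathcal F_{n,0}(K)$, $\|P\|_K=1$, $M:=\|P'\|_K$ and $0<t\le1$. The number $m(t)$ of critical points of $P$ at which $|P|\ge t$, counted with multiplicity, satisfies*
$$1+m(t)\le400M^2/t^2.$$
*In particular, $M\ge1/20$.*

*Proof.* Each component of $\{|P|<t\}$ is simply connected. By the Riemann–Hurwitz formula it contains one more zero of $P$ than of $P'$. So there are $1+m(t)$ components.

We claim that each component $U$ has area at least $\pi t^2/(100M^2)$. We use induction on the number of zeros in $U$, for all $t\in(0,1]$ at once.

Suppose that $U$ contains a critical point with $|P|\ge t/\sqrt2$. Then $U$ contains at least two components of $\{|P|<t/\sqrt2\}$, each with fewer zeros than $U$. Adding their areas proves the claim.

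Suppose that $U$ contains no such point, as happens when it contains only one zero. The connected set $K$ contains a zero of $P$ in $U$ and a point with $|P|=1$. So it contains a point $x\in U$ with $|P(x)|=0.85t$. The proper map $P:U\to\Delta(0,t)$ has no critical value in $\Delta(P(x),t/10)$. On this disk there is a univalent inverse branch taking $P(x)$ to $x$, and its derivative at the center has modulus at least $1/M$. Its image lies in $U$ and has area at least $\pi t^2/(100M^2)$. This proves the claim.

If $d(z)\ge1$, then $|z-a|\ge|x-a|$ for all $a,x\in K$, and hence $|P(z)|\ge1$. So $\{|P|<t\}$ has area at most $4\pi$, and the lemma follows. ∎

**Lemma 3.5.** *Let $P$ and $M$ be as in Lemma 3.4, and let $n\ge A^2$. There is a $z\in\Omega$ such that*
$$cM^{-3}\le d(z)\le1\qquad\text{and}\qquad\omega\bigl(\Delta(z,2d(z))\bigr)\le Cn^{-1/3}.$$

*Proof.* Take $y$ from Lemma 3.3 with $k=0$, and put $f:=P\circ\psi$, so that $|f|=e^{\operatorname{Re}h}$. In the rectangle
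$$\Pi:=\{|\operatorname{Re}\zeta|\le2y,\ 0<\operatorname{Im}\zeta\le2y\}$$
we have $|f|\le C$ and $|P'\circ\psi|\le CM$. By (3.6) and (3.7) there are $\zeta_1,\zeta_2$ with $|\zeta_j|\le y$, $\operatorname{Im}\zeta_j\ge c_1y$ and $|f(\zeta_1)-f(\zeta_2)|\ge c$. By (3.9) and (3.2), $d\circ\psi\ge c_2/M$ on the part of $\Pi$ where $\operatorname{Im}\zeta\ge c_1y/2$.

Let $0<r<c_2/M$. The constants below do not depend on $r$. Since $d\circ\psi\to0$ uniformly as $\operatorname{Im}\zeta\to0$, the compact set $\{\zeta\in\Pi:d(\psi(\zeta))=r\}$ separates the top of $\Pi$ from its bottom. So it contains a continuum $\Gamma$ joining the two vertical sides, and $\Gamma$ lies below the height $c_1y/2$.

The harmonic measure of $\Gamma$ in $\Pi\setminus\Gamma$ at $\zeta_j$ is at least that of the bottom side in $\Pi$, hence at least $c$. The two-constants theorem gives
$$|f(\zeta_1)-f(\zeta_2)|\le C(\operatorname{diam}f(\Gamma))^c.$$
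Therefore $\operatorname{diam}f(\Gamma)\ge8c_3$ for an absolute constant $c_3\in(0,1)$.

Choose $w_0\in f(\Gamma)$ with $|w_0|\ge4c_3$. On the continuum $f(\Gamma)$, the function $|w-w_0|$ takes every value in $[0,2c_3]$. By Lemma 3.4,
$$\varrho:=\frac{c_3}{1+m(c_3)}\ge cM^{-2}.$$
Some value in $[0,2c_3]$ differs by at least $\varrho$ from $|w'-w_0|$ for every critical value $w'$ of $P$ with $|w'|\ge c_3$. Thus there is a $z\in\psi(\Gamma)$ such that $|P(z)|\ge2c_3$ and $\Delta(P(z),\varrho)$ contains no critical value of $P$.

We have $d(z)=r$ and $|P'(z)|\le CM$. Apply Koebe's covering and distortion theorems to the inverse branch taking $P(z)$ to $z$. They give
$$|P|\ge c_3\quad\text{and}\quad|P'|\le CM\qquad\text{in }\Delta(z,c_4M^{-3}).\tag{3.12}$$
Now take $r:=c_5M^{-3}$. Since $M\ge1/20$, we can choose $c_5$ so that $r<c_2/M$, $8r\le1$ and $7r\le c_4M^{-3}$.

Let $z'=\psi(\zeta)$ be any point of $\Omega\cap\Delta(z,7r)$, and put $t:=g(z')$. Since $d(z')\le1$ and $\operatorname{cap}K\ge1/4$, we have $t\le\log8$. The function $H:=n\operatorname{Im}\zeta-\log|f|$ is a nonnegative harmonic function of $e^{i\zeta}$ in the unit disk. Harnack's inequality gives $|\nabla H(\zeta)|\le H(\zeta)/\sinh t$, so
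$$\left|\frac{f'(\zeta)}{f(\zeta)}\right|\ge n-\frac{nt-\log|P(z')|}{\sinh t}.\tag{3.13}$$
By (3.1) and (3.12),
$$\frac{nt^3}{6}\le n(\sinh t-t)\le-\log|P(z')|+Cd(z')\left|\frac{P'(z')}{P(z')}\right|\le C.$$
Hence $g\le Cn^{-1/3}$ throughout $\Delta(z,7r)$.

If $x\in K$ is nearest to $z$, then $\Delta(z,2r)\subset\Delta(x,3r)$ and $\Delta(x,6r)\subset\Delta(z,7r)$. The lemma now follows from (3.4). ∎

The remaining lemmas serve the upper bounds. The first is the one-variable case of [H-90, Theorem 4.4.2]. Its integrals are taken with respect to area.

**Lemma 3.6.** *If $\Phi\not\equiv-\infty$ is subharmonic in $\mathbb C$ and $\int|q|^2e^{-\Phi}<\infty$, then the equation $\partial f/\partial\bar z=q$ has a solution with*
$$\int|f|^2e^{-\Phi}(1+|z|^2)^{-2}\le\int|q|^2e^{-\Phi}.$$

**Lemma 3.7.** *There is an absolute constant $C_0$ with the following property. Let $b\in\Omega$ with $r:=d(b)\le1$, and let $x\in K$ be nearest to $b$. Let the integer $n\ge2$ and the number $\nu\ge0$ satisfy*
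$$n-\nu\ge C_0\frac{\log n}{g(b)}.$$
*Let $v$ be continuous and subharmonic in $\mathbb C$ and harmonic off $K$, with $v(z)=\nu\log|z|+O(1)$ at $\infty$. Suppose that $v\le0$ on $K$, that $v(x)=0$, and that $|v(z)-v(z')|\le1$ whenever $z\in K$ and $|z-z'|\le n^{-3}$. Then*
$$M_n(K)\le\frac{Cm^2}{r},\qquad\text{where}\quad m:=\log n+\sup_{\Delta(x,2r)}\bigl(v+(n-\nu)g\bigr).$$

*Proof.* We may assume that $x=0$. Put $b':=b/2$, $p:=20\log n$, $s:=n^{-3}$, and
$$\phi(z):=\log\frac{r}{2|z-b'|}-g_\Omega(z,b'),\qquad u:=v+p\phi+(n-1-\nu+p)g.$$
The singularities at $b'$ cancel. So $\phi$ and $u$ are harmonic off $K$, and $u(z)=(n-1)\log|z|+O(1)$ at $\infty$.

For $z\in K$ we have $|z-b'|^2\ge r^2/4+|z|^2/2$. Hence $\phi\le0$ on $K$, and so in $\mathbb C$. Moreover,
$$u(0)=0,\qquad u\le-10\log n\quad\text{on }K\setminus\Delta(0,r).\tag{3.14}$$

By Harnack's inequality, $g(b')$ is comparable to $g(b)$. The formula for the Green function of a disk gives
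$$g_\Omega(z,b')\le Cg(z)/g(b)\qquad\text{if }g(z)\le g(b')/2.$$
For large $C_0$, the function $(n-1-\nu+p)g-pg_\Omega(\cdot,b')$ is therefore nonnegative near $K$. It vanishes on $K$, so $u$ is subharmonic in $\mathbb C$.

By Lemma 3.1(ii), $r\ge cg(b)^2\ge cC_0^2n^{-2}$, and $g\le Cn^{-3/2}$ within distance $s$ of $K$. Consequently,
$$|u(z)-u(z')|\le C,\qquad z\in K,\quad|z-z'|\le s.\tag{3.15}$$

We first construct a polynomial with unrestricted zeros. Let $\chi$ be a smooth function supported in $\Delta(0,s)$, equal to $1$ on $\Delta(0,s/2)$, with $|\nabla\chi|\le C/s$. Apply Lemma 3.6 with $q=\partial\chi/\partial\bar z$ and $\Phi=2u+2\log|z|$. The solution $f$ is analytic near $0$, and $f(0)=0$ because $e^{-\Phi}$ is not integrable there. So $Q:=\chi-f$ is entire, $Q(0)=1$, and
$$\int|Q|^2e^{-2u}(1+|z|^2)^{-3}\le Cs^{-2}.$$
The growth of $u$ shows that $Q$ is a polynomial of degree at most $n$. By (3.15) and the sub-mean value inequality,
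$$|Q|\le Cn^6e^u\qquad\text{on }K.$$

Next we move the zeros into $K$. Choose $t_0,\dots,t_n\in K$ to maximize
$$\prod_{i<j}|t_i-t_j|\,\prod_je^{-u(t_j)}.$$
Let $\ell_j$ be the fundamental Lagrange polynomials of these points. The polynomials $P_j:=e^{u(t_j)}\ell_j$ belong to $\mathcal F_{n,0}(K)$, and maximality gives $|P_j|\le e^u$ on $K$. Since $1=\sum_jQ(t_j)\ell_j(0)$, one of them, say $P$, satisfies
$$\|P\|_K\ge|P(0)|\ge cn^{-7}.$$
By the maximum principle in each component of $\mathbb C\setminus K$, we have $|P|\le e^{u+g}$ in $\mathbb C$.

If $z\in K\setminus\Delta(0,r)$, then (3.14), (3.15) and Cauchy's estimate give $|P'(z)|\le Cn^{-7}\le C\|P\|_K$.

If $z\in K\cap\Delta(0,r)$, then $\log(|P|/\|P\|_K)\le Cm$ in $\Delta(z,r)$, because $\phi\le0$. By (3.3), $|P|\le e\|P\|_K$ in $\Delta(z,cr/m^2)$. Cauchy's estimate gives $|P'(z)|\le Cm^2r^{-1}\|P\|_K$. ∎

The last lemma shows that the cubic vanishing allowed by (3.5) does occur. The set is a thin wedge, thickened only near its vertex.

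**Lemma 3.8.** *Let $0<\gamma<1$ and $\lambda>\lambda':=\cot(\gamma\pi/2)$. Put*
$$\Sigma:=\{\operatorname{Im}z>\lambda'|\operatorname{Re}z|\},\qquad W_r:=\{\lambda|\operatorname{Re}z|-r\le\operatorname{Im}z\le\lambda'|\operatorname{Re}z|\}.$$
*Let $K'$ be a continuum with connected complement that coincides with $\partial\Sigma$ in a disk $\Delta(0,\delta)$. Then, for all large $n$ and $r:=n^{-\gamma/3}$,*
$$M_n(K'\cup W_r)\le Cn^{\gamma/3}\log^2n,$$
*where $C$ does not depend on $n$.*

*Proof.* Put $K:=K'\cup W_r$, and let $\Omega$ and $g$ refer to $K$. Constants may depend on $K',\delta,\gamma,\lambda$, but not on $n$. Let $w$ be the branch of $z^{1/\gamma}$, multiplied by a unimodular constant, that maps $\Sigma$ onto the upper half-plane. Let $\Sigma':=\mathbb C\setminus\overline\Sigma$ and $\mu:=1/(2-\gamma)$, so that $\mu<1<1/\gamma$.

The function $g$ lies between the Green functions of $K'\cup W_{r_0}$ and $K'$, for a fixed small $r_0$. By reflection and Hopf's lemma, in $\Sigma\cap\Delta(0,3\delta/4)$ we have
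$$c\operatorname{Im}w\le g\le C\operatorname{Im}w,\qquad g=\operatorname{Im}(a_1w+a_2w^2)+O(|w|^2\operatorname{Im}w),\tag{3.16}$$
with real coefficients satisfying $c\le a_1\le C$ and $|a_2|\le C$. On the other side of the wedge,
$$g(z)\ge c|z|^{\mu-1}\operatorname{dist}(z,\partial\Sigma),\qquad z\in\Sigma',\quad C_1r\le|z|\le3\delta/4.\tag{3.17}$$
To see this, map $\Sigma'$ onto the upper half-plane by a power $Z$ with $|Z|=|z|^\mu$. Then compare $g$ in a half-annulus with the harmonic function $c\operatorname{Im}Z\,(1-(Cr)^{2\mu}/|Z|^2)$.

*Cancelling two coefficients.* Fix a smooth function $\chi\ge0$, $\chi\not\equiv0$, supported in $(1,2)$. Let $\varepsilon>0$ be small, and let $n$ be large in terms of $\varepsilon$. Until $\varepsilon$ is fixed, constants do not depend on it.

Let $H_\pm$ be bounded and continuous in $\mathbb C$, harmonic in $\Omega$, equal to $\chi(\pm w/\varepsilon)$ on $\partial\Sigma\cap\Delta(0,\delta)$, and zero on the rest of $K$. In $\Sigma\cap\Delta(0,\delta)$, the function $H_\pm$ differs from the half-plane Poisson integral of these data by a bounded harmonic function that vanishes on $\partial\Sigma$. Hence, for $z\in\Sigma$ with $|w|\le\varepsilon/2$,
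$$H_\pm=\left(\frac{b_1}{\varepsilon}+O(1)\right)\operatorname{Im}w+\left(\pm\frac{b_2}{\varepsilon^2}+O(1)\right)\operatorname{Im}(w^2)+O\left(\frac{|w|^2\operatorname{Im}w}{\varepsilon^3}\right).$$
Here $b_j:=\pi^{-1}\int\chi(t)t^{-j-1}dt>0$, and the two coefficients in parentheses are real constants.

Solving two linear equations, we find $t_\pm=(1+O(\varepsilon))\,a_1\varepsilon/(2b_1)>0$ such that $H:=t_+H_++t_-H_-$ has the same first two coefficients as $g$. Then $0\le H\le C\varepsilon$. With $\rho:=(\varepsilon/2)^\gamma$,
$$|g-H|\le C\varepsilon^{-2}|w|^2\operatorname{Im}w\qquad\text{in }\Sigma\cap\Delta(0,\rho).\tag{3.18}$$

*Subharmonicity.* On the thin part of the wedge it suffices to check that the two normal derivatives of $g-H$, both directed away from $\partial\Sigma$, have a nonnegative sum. We consider four regions.

(1) For $\rho/2\le|z|\le3\delta/4$, the standard gradient estimate up to a straight boundary with smooth data, applied at scale $|z|$, gives $|\nabla H|\le C\varepsilon/|z|$ on both sides. The ratio of this bound to $|z|^{\mu-1}$ is at most $C\varepsilon^{1-\gamma\mu}$, which tends to $0$ with $\varepsilon$. By (3.17), the sum of the normal derivatives is positive here for small $\varepsilon$.

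(2) The same estimate, together with (3.16) and (3.17), gives $H\le g/2$ on $\{|z|=\delta/2\}$ and on $\Sigma'\cap\{|z|=\rho\}$. By the maximum principle, $H\le g/2$ for $|z|\ge\delta/2$ and in $\Sigma'\cap\Delta(0,\rho)$. So for $|z|>\delta/2$ the function $g-H$ is nonnegative and vanishes on $K$. It is therefore subharmonic there.

(3) On the part of $\partial\Sigma$ with $C_1r<|z|<\rho$, the derivative into $\Sigma'$ is at least $c|z|^{\mu-1}$, by (2) and (3.17). The derivative into $\Sigma$ is at least $-C|z|^{1/\gamma-1}$, by (3.18). The sum is positive for small $\varepsilon$. We now fix $\varepsilon$.

(4) In $\Sigma\cap\Delta(0,2C_1r)$ we have $|w|\le Cn^{-1/3}$. So $|g-H|\le C_2n^{-2/3}g$ there, by (3.16) and (3.18). Thus
$$v_0:=(1+C_2n^{-2/3})g-H$$
is nonnegative in $\Delta(0,2C_1r)$ and vanishes on the part of $K$ in this disk.

It follows that $v_0$ is subharmonic in $\mathbb C$. It is harmonic in $\Omega$ and nonpositive on $K$. The estimates above and Lemma 3.1(ii) also give
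$$|v_0(z)-v_0(z')|\le C|z-z'|^{1/2},\qquad z\in K,\quad|z-z'|\le c.$$

*Conclusion.* For a suitable $c_1>0$, the disk $\Delta(0,4c_1r)$ lies in $\Sigma\cup W_r$. In this disk, by (3.16) and (4),
$$g\le Cn^{-1/3},\qquad v_0\le Cn^{-1}.$$
Take $b:=ic_1r$. Then $d(b)\ge cr$ and $g(b)\ge cn^{-1/3}$. A nearest point $x\in K$ satisfies $v_0(x)=0$ and $\Delta(x,2d(b))\subset\Delta(0,4c_1r)$.

Rescale $K$ to diameter $1$, and apply Lemma 3.7 with
$$\nu:=n-C_0\frac{\log n}{g(b)},\qquad v:=\frac{\nu v_0}{1+C_2n^{-2/3}}.$$
For large $n$ all its hypotheses hold, and $m\le C\log n$. Hence $M_n(K)\le Cr^{-1}\log^2n$. ∎

## 4. Proof of the Theorems

**Proof of Theorem 2.2.** The assertion is invariant under dilations, so let $\operatorname{diam}K=1$. Let $P\in\mathcal F_{n,k}(K)$ have degree $N$ and $\|P\|_K=1$. Put $M:=\|P'\|_K$, $L:=k+1$ and $t:=L^{-2/3}n^{-1/3}$.

Suppose that $n\ge2A^2L$. Then $N\ge n/2\ge A^2L$, and Lemma 3.3 applies. Its number $s$ satisfies $s\le A^{-1}L^{-2/3}N^{-1/3}\le t$. By (3.8),
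$$\frac{c}{LM}\le R(s)\le R(t).$$

Suppose that $n<2A^2L$. By (3.1), the Jordan curve $\{g=1/n\}$ has length at most $CnR(1/n)$. On this curve $|P'|\le eM$, by the Bernstein–Walsh inequality $|P'|\le Me^{ng}$. The curve contains a point $z_1$ with $|P(z_1)|\ge1$, and it encloses a zero of $P$. By the maximum principle for $P-P(z_1)$, it also contains a point $z_2$ with $|P(z_2)-P(z_1)|\ge1$. Since $1/n\le t$,
$$1\le CMnR(1/n)\le CMLR(t).$$
This proves the theorem in both cases. ∎

**Proof of Corollary 2.3.** The first assertion follows from Theorem 2.2 because $R(t)\to0$. The second follows by inserting (2.1) into the same theorem. ∎

**Proof of Theorem 2.4.** Choose $\gamma$ with $\alpha<\gamma<\min\{1,3\beta\}$. Put $\lambda:=\cot(\alpha\pi/2)$ and $\lambda':=\cot(\gamma\pi/2)$. Let $K_0$ be the graph over $[0,1]$ of
$$\varphi(x):=\lambda'\operatorname{dist}\bigl(x,\{0\}\cup\{2^{-j}:j\ge0\}\bigr),\qquad x\in\mathbb R.$$
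Near each point $2^{-j}$, $j\ge1$, this graph is a translate of the wedge $\partial\Sigma$ of Lemma 3.8.

By that lemma we can choose successively integers $n_j\ge j$, sets
$$K_j:=K_{j-1}\cup(2^{-j}+W_{r_j}),\qquad r_j:=n_j^{-\gamma/3},$$
and polynomials $P_j\in\mathcal F_{n_j,0}(K_j)$ such that
$$\|P_j'\|_{K_j}\le j^{-1}n_j^\beta\,\|P_j\|_{K_j}.$$
At step $j$ we also take $n_j$ so large that the added piece lies in $\Delta(2^{-j},2^{-j-3})$, and that $|P_i'|\le2\|P_i'\|_{K_i}$ on it for all $i<j$. The latter is possible because the piece shrinks to a point of $K_0$.

The union $K$ of the $K_j$ is a continuum, and $M_{n_j}(K)\le2j^{-1}n_j^\beta$. It remains to verify (2.1).

The set $K$ lies between the graphs of $\varphi$ and of
$$\varphi_-(x):=\min\Bigl\{\varphi(x),\ \inf_{j\ge1}\bigl(\lambda|x-2^{-j}|-r_j\bigr)\Bigr\}.$$
It fills the region between them over $[0,1]$, and the two functions coincide outside $[0,1]$. Both are $\lambda$-Lipschitz. So every $z\in\Omega$ is the vertex of an infinite open sector in $\Omega$ with opening $\alpha\pi$ and a vertical axis.

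Let $d(z)\le1$. Truncate this sector at a large fixed radius, so that $g\ge c$ on its circular side. Compare $g$ with the positive harmonic function, homogeneous of degree $1/\alpha$ about $z$, that vanishes on the two straight sides. This gives $g\ge c\,d(z)^{1/\alpha}$ at the point of the axis at distance $d(z)/2$ from $z$. Harnack's inequality then gives $g(z)\ge c\,d(z)^{1/\alpha}$, which implies (2.1).

The last assertion of the theorem follows by taking $\beta=\alpha\theta$. ∎

**Proof of Theorem 2.1.** We may assume that $\operatorname{diam}K=1$.

Suppose that (b) holds. Let $P\in\mathcal F_{n,0}(K)$, $\|P\|_K=1$ and $M:=\|P'\|_K$. For $n\ge A^2$, Lemma 3.5 gives
$$cM^{-3\kappa}\le Cn^{-1/3},$$
that is, $M\ge cn^{1/(9\kappa)}$. For $n<A^2$ we have $M\ge1/20$ by Lemma 3.4. Thus (a) holds with $\beta=1/(9\kappa)$.

Suppose that (a) holds. Constants may now depend on $K$ and $\beta$. The polynomials $(z-a)^n$, $a\in K$, show that $\beta\le1$. Put $\varepsilon:=\beta/10$.

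Let $z\in\Omega$ with $r:=d(z)\le1$, and let $x_0\in K$ be nearest to $z$. For $j\ge0$ define
$$r_j:=4^{-j}r/2,\qquad l_j:=\log\frac1{G(x_0,r_j)}.$$
Harnack's inequality in $\Delta(z,r)$ gives
$$G(x_0,r_j)\ge\frac{r_j}{2r}\,g(z).\tag{4.1}$$

Assume first that $r$ is small. Then $l_0$ is large, by Lemma 3.1(ii). The sequence $l_j$ is nondecreasing, and by (4.1) it grows at most linearly. So there is a least $j\ge1$ with
$$(1-\varepsilon)l_j\le l_{j-1}.$$
By minimality,
$$l_j\ge l_{j-1}\ge(1-\varepsilon)^{-(j-1)}l_0\ge\varepsilon j\,l_0.\tag{4.2}$$

Put $t:=e^{-l_j}$. Choose $b\in\Omega$ with $|b-x_0|\le r_j$ and $g(b)=t$, and let $x\in K$ be nearest to $b$. Then $d(b)\le r_j$ and $\Delta(x,2r_j)\subset\Delta(x_0,r_{j-1})$. Hence
$$g\le t^{1-\varepsilon}\qquad\text{in }\Delta(x,2r_j).$$
Applying (3.3) to $g$ in this disk, we get $d(b)\ge c\,r_jt^{2\varepsilon}$.

Now apply Lemma 3.7 with $v=0$, $\nu=0$ and $n:=\lceil2C_0t^{-1}\log(1/t)\rceil$. Its hypotheses hold because $t$ is small, and $m\le Ct^{-\varepsilon}\log(1/t)$. Together with (a), this gives
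$$ct^{-\beta}\le M_n(K)\le C\,r_j^{-1}t^{-4\varepsilon}\log^2(1/t).$$
Since $\beta-4\varepsilon>\beta/2$ and $t$ is small, it follows that $r_j\le t^{\beta/2}$. Equivalently,
$$\frac\beta2\,l_j\le\log\frac2r+j\log4.$$
By (4.2), $j\log4\le\beta l_j/4$ when $l_0$ is large. Therefore $l_0\le l_j\le(4/\beta)\log(2/r)$, that is,
$$G(x_0,r/2)\ge(r/2)^{4/\beta}.$$
The smallness required of $r$ does not depend on $z$.

If instead $r$ is bounded below by a positive constant, then so is $g(z)$, and (4.1) gives $G(x_0,r/2)\ge c$. In both cases (3.4) yields
$$\omega(\Delta(z,2r))\ge\omega(\Delta(x_0,r))\ge c\,G(x_0,r/2)\ge c\,r^{4/\beta}.$$
Thus (b) holds with $\kappa=4/\beta$. ∎
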